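\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{maintheorem}{Theorem}

\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\CE}{\mathbb{CE}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\spump}{\mathit{pump}}
\newcommand{\sloop}{\mathit{loop}}
\newcommand{\squad}{\mathit{quad}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Conditional Expected Rewards in Markov Decision Processes:
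EXPTIME-Completeness and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Conditional Expected Rewards: EXPTIME-Completeness and Undecidability}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the threshold problem for the maximal expected reward accumulated
until reaching a goal state in a finite Markov decision process (MDP),
conditioned on reaching that state. The problem was known to lie between
PSPACE and EXPTIME for non-negative rewards and to be Positivity-hard for
integer rewards. We show that (i) it is EXPTIME-complete for non-negative
rewards, even with rewards $0$ and $1$, fair coins and threshold $1$, and
(ii) it is undecidable for integer rewards, even for MDPs with $17$ states and
rewards $-1$, $0$ and $1$. The same construction yields (iii)
EXPTIME-completeness of the threshold problems for finite-horizon rewards and
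for cost-bounded reachability, and (iv) undecidability of the quantitative
termination problem for one-counter MDPs.
\end{abstract}

\section{Introduction}

In a stochastic shortest or longest path problem, the nondeterminism of a
finite Markov decision process (MDP) has to be resolved so as to optimize the
expected reward accumulated on the way to a goal state. If only schedulers
that reach the goal almost surely compete, linear programming solves the
problem in polynomial time \cite{BT91,dA99}. If the goal can be missed, for
instance because the MDP models a program that may diverge, it is natural to
condition on reaching it.

Baier, Klein, Kl\"uppelholz and Wunderlich \cite{BKKW17} introduced the
resulting \emph{maximal conditional expectation} $\CE^{\max}$. For
non-negative rewards they proved that the \emph{threshold problem}, which asks
to compare $\CE^{\max}$ with a given rational $\vartheta$, is PSPACE-hard and
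belongs to EXPTIME. They left open both its exact complexity and the treatment
of negative rewards in cyclic MDPs. For integer rewards, Piribauer and Baier
showed that $\CE^{\max}$ can be approximated \cite{PB19} and that the threshold
problem is at least as hard as the Positivity problem for linear recurrence
sequences \cite{PB24}. Decidability remained open. This paper answers both
questions.

\begin{example}\label{ex:obstacles}
A reduction has to produce an explicit rational threshold. Two small
calculations show why this is difficult.

First, the introductory example of \cite{BKKW17}, an MDP with five states and
a reward parameter $r$, satisfies $\CE^{\max}=r+2/(2^{r+2}+1)$. This number
has exponentially many digits in the size of the MDP. Terms like $2^{-r}$
cannot be written into the threshold, so they must cancel inside the MDP.

Second, optimal values are formed by averages and maxima only, and a maximum
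that tests some data leaves a trace of that data in the value. Suppose that
$x=a+x'/B$ encodes a word with first letter $a\in\mathbb{N}$, where $x'$
encodes the rest and $0\leqslant x'/B\leqslant 1/4$. Then
\[
  \max_{c\in\mathbb{N}}\ (2cx-c^2)\ =\ x^2-B^{-2}x'^2 ,
\]
and only $c=a$ attains the maximum. So a maximum can read a letter. But the
threshold has to predict the sum of all these maxima without knowing the
computation.

The identity also suggests the remedy. If the $n$-th test has weight
$B^{-2n}$, then the maxima for reading a whole word telescope to $x^2$. This
square can be maintained by linear updates while the word is being written,
and subtracted before it is read.
\end{example}

Our main results are as follows. Throughout, $\bowtie$ is any of
$>,\geqslant,<,\leqslant$, and numbers are encoded in binary.

\begin{maintheorem}[Non-negative rewards]\label{thm:exp}
For MDPs with non-negative integer rewards, deciding
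$\CE^{\max}\bowtie\vartheta$ is EXPTIME-complete. Hardness holds for
$\vartheta=1$ under either one of the following restrictions:
\begin{enumerate}
\item[(a)] all rewards are in $\{0,1\}$ and all probabilities are in
  $\{0,\frac12,1\}$;
\item[(b)] the MDP has at most $25$ states.
\end{enumerate}
\end{maintheorem}

The upper bound is Theorem~2 of \cite{BKKW17}. An early version of that paper
claimed a pseudo-polynomial time bound, which its authors later withdrew.
Since $\mathrm{P}\neq\mathrm{EXPTIME}$, part (a) shows that no
pseudo-polynomial algorithm exists.

\begin{maintheorem}[Integer rewards]\label{thm:undec}
For MDPs with integer rewards, it is undecidable whether
$\CE^{\max}\bowtie\vartheta$. This holds even for $\vartheta=1$ and MDPs with
at most $17$ states, rewards in $\{-1,0,1\}$ and no end components. The problem
is $\Sigma^0_1$-complete for $>$ and $<$, and $\Pi^0_1$-complete for
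$\geqslant$ and $\leqslant$.
\end{maintheorem}

The construction behind these theorems is not specific to conditional
expectations. The following problems are defined in
Appendix~\ref{app:related}.

\begin{maintheorem}[Related threshold problems]\label{thm:related}
\begin{enumerate}
\item[(a)] The threshold problem for maximal partial expectations is
  EXPTIME-complete for non-negative rewards and undecidable for integer
  rewards.
\item[(b)] The threshold problem for the maximal expected reward over a
  finite horizon is EXPTIME-complete, even for $11$ states.
\item[(c)] The threshold problem for the maximal probability of reaching a
  target within a cost bound is EXPTIME-complete for non-negative costs.
\item[(d)] The threshold problems for the maximal and the minimal termination
  probability of one-counter MDPs are undecidable, even for $13$ states and
  threshold $\frac12$. The same holds for energy objectives.
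\end{enumerate}
\end{maintheorem}

Section~\ref{sec:core} constructs an MDP with ten states whose value iteration
simulates a given Turing machine. Section~\ref{sec:threshold} derives
Theorems~\ref{thm:undec} and \ref{thm:exp}(a) from it. The appendix contains
the proofs of the auxiliary statements, of Theorem~\ref{thm:exp}(b) and of
Theorem~\ref{thm:related}.

\para{Related work.}
Closest to this paper are \cite{PB24} and \cite{BKNPS19}. Piribauer and Baier
\cite{PB24} prove Positivity-hardness for the strict versions of the problems
shown undecidable here. They encode a linear recurrence in the difference of
two optimal values and reach all of its indices through an initial gadget that
accumulates a random weight. We use both ideas. Balaji, Kiefer, Novotn\'y,
P\'erez and Shirmohammadi \cite{BKNPS19} simulate machines by value iteration,
removing subtraction by a common offset as in \cite{AKM17}. They prove that
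deciding whether an \emph{action} is optimal for a finite horizon is
EXPTIME-complete. The offset cancels in a comparison of two actions, but not
in a comparison with a threshold, and they leave the problem of
Theorem~\ref{thm:related}(b) open. Our main new ingredient is a simulation
whose offset can be summed in closed form.

Haase and Kiefer \cite{HK15} prove EXPTIME-completeness for Boolean
combinations of cost bounds. For a single bound they prove PSPACE-hardness and
leave open the question answered by Theorem~\ref{thm:related}(c).
EXPTIME-hardness is also known for variance-penalized expectations
\cite{PSB22}. For one-counter MDPs, almost-sure termination is decidable
\cite{BBEKW10} and the termination value can be approximated \cite{BBEK13}.
The different question whether value iteration hits a given vector is studied
in \cite{VW25}. We also use three classical tools: encoding stacks by numbers
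with gaps between the digits \cite{SS95}, the quadratic scoring rule
\cite{Brier50}, and de Casteljau's subdivision of B\'ezier curves
\cite{Farin02}.

\section{Preliminaries}\label{sec:prelim}

An MDP is a tuple $\cM=(S,\Act,P,\sinit,\rew)$ with finite sets $S$ of states
and $\Act$ of actions, rational transition probabilities $P(s,\alpha,s')$, an
initial state $\sinit$ and rewards $\rew(s,\alpha)\in\mathbb{Z}$. The set of
actions enabled in $s$ is $\Act(s)$, and $s$ is a \emph{trap} if this set is
empty. Schedulers may use randomization and the whole history. When we
describe a state by one reward and one distribution, it has a single action.
Rewards that are not mentioned are $0$. We write $(x)^+=\max\{x,0\}$.

Let $\goal$ be a trap. On the paths that reach it, $\oplus\goal$ denotes the
accumulated reward. We put
\[
  \CE^{\sched}=\mathbb{E}^{\sched}_{\sinit}(\oplus\goal\mid\Diamond\goal),
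  \qquad \CE^{\max}=\sup\nolimits_{\sched}\CE^{\sched},
\]
where $\sched$ ranges over the schedulers that reach $\goal$ with positive
probability. This is the case $F=G=\{\goal\}$ of \cite{BKKW17}.

We call $\cM$ \emph{stopping} if its traps are $\goal$ and $\fail$ and every
scheduler reaches a trap almost surely from every state. The latter means that
$\cM$ has no end components. For a stopping MDP and $r\in\mathbb{Z}$, the
\emph{maximal partial expectation with bias $r$} \cite{PB19} is
\[
  W(s,r)\ =\ \sup\nolimits_{\sched}\
  \mathbb{E}^{\sched}_{s}\bigl((r+\oplus\goal)\cdot
  \mathbf{1}_{\Diamond\goal}\bigr),
\]
where paths that miss $\goal$ contribute $0$. As a function of $r$, this is a
supremum of affine functions with slopes in $[0,1]$. Hence it is
non-decreasing and $1$-Lipschitz. The next lemma is standard; part (b) appears
in \cite{PB19}.

\begin{lemma}\label{lem:bellman}
Let $\cM$ be stopping.
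\begin{enumerate}
\item[(a)] $W$ is the only function of at most linear growth in $r$ with
  $W(\goal,r)=r$, $W(\fail,r)=0$ and, for all other states $s$,
  \[
    W(s,r)=\max_{\alpha\in\Act(s)}\ \sum_{s'\in S}P(s,\alpha,s')\,
    W\bigl(s',r+\rew(s,\alpha)\bigr).
  \]
\item[(b)] If $\Prb^{\min}_{\sinit}(\Diamond\goal)>0$, then
  $\sgn(\CE^{\max}-1)=\sgn W(\sinit,-1)$.
\end{enumerate}
\end{lemma}

\section{Simulating machines by value iteration}\label{sec:core}

\para{Sweeping machines.}
The telescoping in Example~\ref{ex:obstacles} requires that a word is read at
the rate of one letter per step. We therefore use the following model. Let
$N\geqslant2$ and $[N]=\{0,\dots,N-1\}$. A \emph{sweeping machine} is a
function
\[
  \delta:[N]\times[N]\ \to\ [N]\times\{1,\dots,N-1\}\times\{-1,0,1\}.
\]
A configuration $(q,v,w)$ consists of a control state $q\in[N]$ and two words
over $\{1,\dots,N-1\}$. The initial configuration is $(0,\nil,\nil)$, where
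$\nil$ is the empty word. Let $a$ be the first letter of $v$, or $a=0$ if
$v=\nil$. We call $(q,a)$ the \emph{active pair}. If $\delta(q,a)=(q',b,o)$,
the machine outputs $o$ and moves to
\[
  (q',v',bw)\ \text{ if } v=av', \qquad\qquad
  (q',bw,\nil)\ \text{ if } v=\nil .
\]
Let $o_0,o_1,\ldots$ be the outputs along the run. We only consider machines
with at most one non-zero output, and call $\res=\sum_n o_n$ the
\emph{result}.

\begin{lemma}\label{lem:sweep}
From a deterministic one-tape Turing machine $\cT$ one can compute in
polynomial time a sweeping machine whose result is $1$, $-1$ or $0$ according
to whether $\cT$ accepts, rejects or runs forever on the blank tape. If $\cT$
halts within $\tau$ steps, then $o_n=0$ for all $n\geqslant(2\tau+3)^2$.
\end{lemma}

\para{Linear updates and scores.}
Put $B=68N^3$ and $\val(a_0a_1\ldots a_{k-1})=\sum_{i<k}a_iB^{-i}$. The
\emph{code} of the configuration $(q,v,w)$ is the vector
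\[
  \bigl(1,\ q,\ \val(v),\ \val(w),\ \val(w)^2\bigr)\in\mathbb{Q}^5 .
\]
For each pair $t=(q,a)\in[N]^2$ with $\delta(t)=(q',b,o)$ we define the
following linear functions of $z=(z_1,\dots,z_5)$:
\begin{align*}
  U_t(z)&=bz_1+z_4/B, \qquad\quad Y_t(z)=b^2z_1+2bz_4/B+z_5/B^2,\\
  A_t(z)&=\begin{cases}
     \bigl(z_1,\ q'z_1,\ B(z_3-az_1),\ U_t(z),\ Y_t(z)\bigr)&\text{if }a\neq0,\\
     \bigl(z_1,\ q'z_1,\ U_t(z),\ 0,\ 0\bigr)&\text{if }a=0,
  \end{cases}\\
  e_t(z)&=oz_1/B-\bigl(q'^2z_1+\mathbf{1}_{a=0}\,Y_t(z)\bigr)/B^2,\\
  \ell_t(z)&=(2qz_2-q^2z_1)+(2az_3-a^2z_1)+e_t(z).
\end{align*}
The map $A_t$, with components $A_{t,1},\dots,A_{t,5}$, performs a step of the
machine. The \emph{score} $\ell_t$ tests whether $t$ is active. Its small
summand $e_t$ records the output and subtracts the squares that later tests
will produce.

Let $z^n$ be the code of the $n$-th configuration and $t_n$ its active pair.
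Put $\Phi_n=(z^n_2)^2+(z^n_3)^2$, so that $\Phi_0=0$. For a linear form $f$,
let $\|f\|$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:score}
For all $n\geqslant 0$, $t\in[N]^2$ and $j\in\{1,\dots,5\}$:
\begin{enumerate}
\item[(a)] $A_{t_n}(z^n)=z^{n+1}$ and
  $\ell_{t_n}(z^n)=\Phi_n-B^{-2}\Phi_{n+1}+o_n/B$;
\item[(b)] $\ell_t(z^n)\leqslant\ell_{t_n}(z^n)-\frac14$ if $t\neq t_n$;
\item[(c)] $|A_{t,j}(z^n)|\leqslant BN$, \ $\|A_{t,j}\|\leqslant BN$, \
  $\|\ell_t\|\leqslant2N^2$ \ and \ $\Phi_n\leqslant2N^2$.
\end{enumerate}
\end{lemma}

\para{The core MDP.}
Fix a rational $\eps$ with $0<\eps\leqslant4/B^2$, and let $\mu=8BN$. The
\emph{core} $\cC_\eps$ has the ten states $j^+,j^-$ for $1\leqslant j\leqslant5$.
It has no rewards, and each $t\in[N]^2$ is an action enabled in every state.

A linear form $f(z)=\sum_if_iz_i$ with $\|f\|\leqslant1$ induces a distribution
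on these states. It assigns $(f_i)^+$ to $i^+$ and $(-f_i)^+$ to $i^-$, and
splits the remaining mass $1-\|f\|$ equally between $1^+$ and $1^-$. We let
$P_{\cC}(j^\pm,t,\cdot)$ be the distribution induced by
\[
  \eps\,(\mu\,\ell_t\pm A_{t,j}).
\]
By Lemma~\ref{lem:score}(c), this form has norm at most
$17\eps BN^3\leqslant1$. It is essential that the norm of
$\mu\ell_t\pm A_{t,j}$ grows only linearly in $B$, because the telescoping
needs $\eps$ to be of order $B^{-2}$.

We run value iteration from $V_0(1^\pm)=\pm1$ and $V_0(j^\pm)=0$ for $j>1$:
\[
  V_{n+1}(s)=\max_t\sum_{s'}P_{\cC}(s,t,s')\,V_n(s'),
  \qquad \beta_n=\tfrac12\bigl(V_n(1^+)+V_n(1^-)\bigr).
\]
In Appendix~\ref{app:core} we show that $V_n(j^\pm)=\beta_n\pm\eps^nz^n_j$.
The differences of the values thus carry the computation, and $\beta_n$ is
their common offset. The next proposition is all that the reductions need to
know about the core.

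\begin{proposition}\label{prop:core}
\begin{enumerate}
\item[(a)] If $\eps=4/B^2$, then $\sgn\sum_{n\geqslant0}4^{-n}\beta_n=\res$.
\item[(b)] If $\eps=1/B^2$, $\res\neq0$ and $o_n=0$ for all $n\geqslant H$,
  then $\sgn\beta_H=\res$ and $|\beta_H|\geqslant B^{-2H}$.
\end{enumerate}
\end{proposition}

\section{Lower bounds for the threshold problem}\label{sec:threshold}

\para{From horizons to accumulated rewards.}
We first make the bias play the role of the remaining horizon. Suppose that a
stopping MDP has a state $c_0$ with
\begin{equation}\label{eq:kink}
  W(c_0,r)=L(r)+\kappa\,(r-D)^+ ,
\end{equation}
where $L$ is affine, $\kappa>0$ and $D\in\mathbb{Z}$. To \emph{attach}
$\cC_\eps$ to $c_0$, we add its ten states and two states $c_1,c_2$. State
$c_2$ moves to $c_1$ and $c_1$ moves to $c_0$, both with reward $1$. In a core
state $s$, action $t$ has reward $1$. It leads to each core state $s'$ with
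probability $\frac12P_{\cC}(s,t,s')$, and to $c_0,c_1,c_2$ with the respective
probabilities
\[
  \frac{1+V_0(s)}8,\qquad\frac{2-2V_0(s)}8,\qquad\frac{1+V_0(s)}8 .
\]
The resulting MDP is again stopping.

\begin{lemma}\label{lem:attach}
For each core state $s$ and each $n\geqslant0$,
\[
  W(s,D-2-n)=L(D+1-n)+\kappa\,2^{-n-3}\bigl(9+V_n(s)\bigr).
\]
\end{lemma}

\para{Integer rewards: proof of Theorem~\ref{thm:undec}.}
Given a Turing machine $\cT$, we take the sweeping machine of
Lemma~\ref{lem:sweep} and its core for $\eps=4/B^2$. We attach the core to a
state $c_0$ that has one action leading to $\goal$ and one leading to $\fail$.
Then \eqref{eq:kink} holds with $L=0$, $\kappa=1$ and $D=0$. We add two more
states.
\begin{itemize}
\item State $\spump$ has reward $-1$. It stays in $\spump$ with probability
  $\frac12$ and moves to $1^+$ and $1^-$ with probability $\frac14$ each.
\item State $\sinit$ moves to $\spump$ with probability $\frac47$ and to
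  $\goal$ with probability $\frac37$.
\end{itemize}
This MDP is stopping and has $17$ states. From $\spump$ with bias $-1$, the
core is entered with bias $-2-n$ with probability $2^{-n-1}$. By
Lemma~\ref{lem:attach},
\[
  W(\spump,-1)=\sum_{n\geqslant0}2^{-2n-4}(9+\beta_n)
  =\frac34+\frac1{16}\sum_{n\geqslant0}4^{-n}\beta_n .
\]
Hence $W(\sinit,-1)=\frac1{28}\sum_n4^{-n}\beta_n$.
Lemma~\ref{lem:bellman}(b) and Proposition~\ref{prop:core}(a) now show that
$\CE^{\max}$ is greater than, less than or equal to $1$ according to whether
$\cT$ accepts, rejects or runs forever. So the problems for $>$ and $<$ are
$\Sigma^0_1$-hard.

They belong to $\Sigma^0_1$ because finiteness of $\CE^{\max}$ is decidable and
a finite value can be approximated to any given precision \cite{PB19}. The
problems for $\leqslant$ and $\geqslant$ are their complements. \qed

\para{Cancelling the exponential term.}
Without negative rewards there is no pump, and we enter the core at a single
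horizon $H=2^m$, where $m\geqslant1$. Lemma~\ref{lem:attach} then produces a
positive multiple of $2^{-H}$, the first obstacle of
Example~\ref{ex:obstacles}. We cancel it with the help of a state whose value
has $H$ equal kinks.

\begin{lemma}\label{lem:gadgets}
There are stopping MDPs with rewards in $\{0,1\}$ that contain:
\begin{enumerate}
\item[(a)] for given rationals $0<p\leqslant1$ and $E\geqslant0$, a state $s$
  with $W(s,r)=pr+E$, called an \emph{exit} with value $pr+E$;
\item[(b)] for given $H=2^m$, a state $\squad$ with
  \[
    W(\squad,r)=\frac r2+H+\frac1{2H}\sum_{j=1}^H(r-j)^+ .
  \]
\end{enumerate}
They are computable in time polynomial in the binary length of the given
numbers.
\end{lemma}

Let $\sloop$ be a state with reward $1$ that stays in $\sloop$ or moves to
$\squad$, with probability $\frac12$ each. Since
$\sum_{k\geqslant1}2^{-k}(k-j)^+=2^{1-j}$ for $j\geqslant0$, we get
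\begin{equation}\label{eq:loop}
  W(\sloop,0)=\sum_{k\geqslant1}2^{-k}\,W(\squad,k)=1+H+\frac{1-2^{-H}}H .
\end{equation}
Here $2^{-H}$ occurs with a negative sign.

\para{Non-negative rewards: proof of Theorem~\ref{thm:exp}(a).}
Fix a language in EXPTIME. From an input word we compute in polynomial time a
Turing machine $\cT$ and a binary number $\tau$ such that $\cT$ halts on the
blank tape within $\tau$ steps, and accepts iff the word is in the language.
Let $H=2^m$ be the least power of two with $H\geqslant(2\tau+3)^2$. We take the
sweeping machine of Lemma~\ref{lem:sweep} and its core for $\eps=1/B^2$. By
Proposition~\ref{prop:core}(b),
\begin{equation}\label{eq:sign}
  \beta_H>0\ \text{ if $\cT$ accepts},\qquad
  \beta_H<0\ \text{ if $\cT$ rejects}.
\end{equation}

Let $D=H+2$, and let $c_0$ offer the choice between $\goal$ and an exit with
value $(r+D)/2$. Then \eqref{eq:kink} holds with $L(r)=(r+D)/2$ and
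$\kappa=\frac12$. We attach the core to $c_0$. Lemma~\ref{lem:attach} with
$n=H$ yields
\begin{equation}\label{eq:corevalue}
  8\,W(1^+,0)+8\,W(1^-,0)=8(H+5)+2^{-H}(9+\beta_H).
\end{equation}
Put $Z=16+9H$. A new state $s_0$ moves to $1^+$, $1^-$ and $\sloop$ with
probabilities $8/Z$, $8/Z$ and $9H/Z$. The terms $\pm9\cdot2^{-H}$ from
\eqref{eq:loop} and \eqref{eq:corevalue} cancel, and we obtain
\begin{equation}\label{eq:szero}
  W(s_0,0)=K+\frac{2^{-H}\beta_H}Z,\qquad\text{where }\
  K=\frac{9H^2+17H+49}Z .
\end{equation}
Finally, $\sinit$ moves to $\goal$ with probability $K/(K+1)$ and otherwise to
a state $s_1$, which moves to $s_0$ with reward $1$. Then
\[
  W(\sinit,-1)=\frac{W(s_0,0)-K}{K+1}
\]
has the sign of $\beta_H$. By Lemma~\ref{lem:bellman}(b) and \eqref{eq:sign},
$\CE^{\max}>1$ if $\cT$ accepts and $\CE^{\max}<1$ if $\cT$ rejects. As EXPTIME
is closed under complement, this proves hardness for all four comparisons. The
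MDP has rewards in $\{0,1\}$ and is computable in polynomial time.

It remains to replace its distributions by fair coins. Each distribution is a
cascade of binary branchings with rational probabilities $a/b$ of polynomial
length. For such a branching, let $d$ be the binary length of $b$. We toss $d$
coins to draw $X\in\{0,\dots,2^d-1\}$, take the first branch if $X<a$, take the
second if $a\leqslant X<b$, and restart otherwise. This needs only
$\mathcal{O}(d)$ states, since it suffices to store the position and how the
leading bits of $X$ compare with those of $a$ and $b$. The new states have
reward $0$ and no choice. The MDP remains stopping and $W$ is unchanged on the
old states. \qed

\section{Conclusion}

The threshold problem for maximal conditional expectations is
EXPTIME-complete for non-negative rewards. It becomes undecidable as soon as a
single state-action pair may have reward $-1$. In both cases a fixed number of
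states suffices, while the number of actions grows with the simulated machine.

Our results concern exact comparison. In the instances of
Theorem~\ref{thm:exp}, the distance between $\CE^{\max}$ and the threshold is
doubly exponentially small, so they give no lower bound for computing
polynomially many digits of $\CE^{\max}$. Also, the simulation relies on
optimal choices that vary with the accumulated reward. It therefore says
nothing about the decidability of the Positivity problem.

\appendix
\section*{APPENDIX}

\para{Outline of the appendix.}
Appendix~\ref{app:bias} proves Lemma~\ref{lem:bellman}.
Appendix~\ref{app:core} proves the statements of Section~\ref{sec:core}, and
Appendix~\ref{app:gadgets} proves the two lemmas of
Section~\ref{sec:threshold}. Theorem~\ref{thm:exp}(b) is shown in
Appendix~\ref{app:fixed} and Theorem~\ref{thm:related} in
Appendix~\ref{app:related}.

\section{Partial expectations with bias}\label{app:bias}

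\begin{proof}[of Lemma~\ref{lem:bellman}]
(a) Since $\cM$ is finite and stopping, there are $C$ and $\lambda<1$ such
that the probability of making more than $k$ steps is at most $C\lambda^k$,
for all states and schedulers. Hence $|W(s,r)|\leqslant|r|+\mathcal{O}(1)$.
Conditioning on the first step gives the equations.

If $W'$ is another solution of at most linear growth, then $\Delta=|W-W'|$
vanishes on the traps and elsewhere satisfies
\[
  \Delta(s,r)\leqslant\max_\alpha\sum_{s'}P(s,\alpha,s')\,
  \Delta\bigl(s',r+\rew(s,\alpha)\bigr).
\]
Iterating $k$ times gives
$\Delta(s,r)\leqslant C\lambda^k\cdot\mathcal{O}(1+|r|+k)$, so $\Delta=0$.

(b) $W(\sinit,-1)$ is the supremum of the numbers
$\Prb^{\sched}_{\sinit}(\Diamond\goal)\cdot(\CE^{\sched}-1)$. The first factor
lies between a positive constant and $1$, so it does not affect the sign of
the supremum. \qed
\end{proof}

\section{Soundness of the simulation}\label{app:core}

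\begin{proof}[of Lemma~\ref{lem:sweep}]
Let $\cT$ have a two-way infinite tape and move its head in every step. The
letters of the sweeping machine are the tape symbols, with or without a head
mark. A \emph{sweep} ends with a step in which $v=\nil$. In a configuration
$(q,v,w)$, the reversal of $w$ followed by $v$ is a segment of the tape, listed
in the direction of the current sweep. The control stores the state of $\cT$,
this direction and a flag. There are also a start state $0$ and an idle state.

The first step writes a marked blank. Every later step with $v=\nil$ writes a
blank and reverses the direction. Unmarked letters are copied. On the marked
letter the machine acts as follows.
\begin{itemize}
\item If $\cT$ is in an accepting or rejecting state, the machine outputs $1$
  or $-1$, respectively, and becomes idle forever.
\item If the next move of $\cT$ goes in the direction of the sweep, the
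  machine updates the state of $\cT$, writes the new symbol without mark and
  raises the flag. The next letter written, whether a copy or a new blank,
  receives the mark, and the flag is lowered.
\item Otherwise it copies the marked letter.
\end{itemize}
All other outputs are $0$. We choose $N$ large enough to number the control
states and the letters, and fill the unused entries of $\delta$ arbitrarily.

Sweep number $i=0,1,\ldots$ has $i+1$ steps. After sweep $0$, and until $\cT$
halts, at least one of any two consecutive sweeps simulates a step of $\cT$.
If $\cT$ halts within $\tau$ steps, the output therefore occurs by sweep
$2\tau+1$, and hence among the first $(2\tau+3)^2$ steps. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:score}]
Let $(q_n,v,w)$ be the $n$-th configuration, $t_n=(q_n,a_n)$ and $z=z^n$. The
value of a non-empty word exceeds its first letter by at most
$(N-1)/(B-1)\leqslant\frac14$. So all values lie in $[0,N)$, and
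$0\leqslant z_3-a_n\leqslant\frac14$. For every pair $t=(q,a)$ with
$\delta(t)=(q',b,o)$, active or not, we have $U_t(z)=\val(bw)$ and
$Y_t(z)=\val(bw)^2$. Moreover,
\begin{equation}\label{eq:score}
  \ell_t(z)=\Phi_n-(z_2-q)^2-(z_3-a)^2+e_t(z).
\end{equation}
Both $|e_t(z)|$ and $\|e_t\|$ are at most $1/B+2N^2/B^2\leqslant\frac18$.

(a) Let $t=t_n$. If $v=av'$, then $B(z_3-a)=\val(v')$. Together with the
formulas for $U_t(z)$ and $Y_t(z)$, this gives $A_t(z)=z^{n+1}$ in both cases
of the definition. If $a\neq0$, then $(z_3-a)^2=B^{-2}(z^{n+1}_3)^2$. If $a=0$,
then $z_3=0$ and $Y_t(z)=(z^{n+1}_3)^2$. In both cases $z_2=q$ and
$z^{n+1}_2=q'$, so \eqref{eq:score} becomes
$\Phi_n-B^{-2}\Phi_{n+1}+o_n/B$.

(b) The sum $(z_2-q)^2+(z_3-a)^2$ is at most $\frac1{16}$ for $t=t_n$ and at
least $\frac9{16}$ for $t\neq t_n$. By \eqref{eq:score}, the scores differ by
at least $\frac12-2\cdot\frac18=\frac14$.

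(c) The numbers $z_2$, $z_3$, $a$, $q'$ and $U_t(z)$ lie in $[0,N)$, and
$Y_t(z)<N^2\leqslant BN$. This bounds $|A_{t,j}(z)|$ and $\Phi_n$. The non-zero
components of $A_t$ have norms among $1$, $q'$, $B(1+a)$, $b+1/B$ and
$(b+1/B)^2$, all at most $BN$. Finally,
$\|\ell_t\|\leqslant(2q+q^2)+(2a+a^2)+\frac18\leqslant2(N^2-1)+\frac18$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:core}]
Write $\gamma_k=\ell_{t_k}(z^k)$. We show by induction on $n$ that
\begin{equation}\label{eq:invariant}
  V_n(j^\pm)=\beta_n\pm\eps^nz^n_j
  \qquad\text{and}\qquad
  \beta_n=\mu\sum_{k<n}\eps^{k+1}\gamma_k .
\end{equation}
This holds for $n=0$ because $z^0=(1,0,0,0,0)$. If it holds for $n$, then the
expectation of $V_n$ under the distribution induced by a form $f$ is
$\beta_n+\eps^nf(z^n)$. Therefore
\[
  V_{n+1}(j^\pm)=\beta_n+\eps^{n+1}\max_t\,
  \bigl(\mu\,\ell_t(z^n)\pm A_{t,j}(z^n)\bigr).
\]
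Replacing $t_n$ by another pair lowers the first summand by at least
$\mu/4=2BN$, by Lemma~\ref{lem:score}(b). It raises the second by at most
$2BN$, by Lemma~\ref{lem:score}(c). So $t_n$ attains the maximum in all ten
states, and Lemma~\ref{lem:score}(a) gives
\[
  V_{n+1}(j^\pm)=\beta_n+\mu\eps^{n+1}\gamma_n\pm\eps^{n+1}z^{n+1}_j .
\]
This proves \eqref{eq:invariant}. Again by Lemma~\ref{lem:score}(a), and since
$\Phi_0=0$, the scores telescope:
\begin{equation}\label{eq:telescope}
  \sum_{k<n}B^{-2k}\gamma_k=\sum_{k<n}B^{-2k-1}o_k-B^{-2n}\Phi_n .
\end{equation}

(a) The numbers $\gamma_k$ and $\Phi_k$ are bounded, so all series below
converge absolutely. With $\eps=4/B^2$ we get
\[
  \sum_{n\geqslant0}4^{-n}\beta_n
  =\mu\sum_{k\geqslant0}\eps^{k+1}\gamma_k\sum_{n>k}4^{-n}
  =\frac{4\mu}{3B^2}\sum_{k\geqslant0}B^{-2k}\gamma_k
  =\frac{4\mu}{3B^2}\sum_{k\geqslant0}B^{-2k-1}o_k .
\]
At most one $o_k$ is non-zero, so the sign is $\res$.

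(b) Let $k<H$ be the index with $o_k=\res$. With $\eps=1/B^2$,
\eqref{eq:invariant} and \eqref{eq:telescope} give
\[
  \beta_H=\mu B^{-2}\bigl(B^{-2k-1}\,\res-B^{-2H}\Phi_H\bigr).
\]
We have $0\leqslant B^{-2H}\Phi_H\leqslant2N^2B^{-2k-2}\leqslant\frac12B^{-2k-1}$.
Hence $\sgn\beta_H=\res$ and
$|\beta_H|\geqslant4NB^{-2k-2}\geqslant B^{-2H}$. \qed
\end{proof}

\section{Soundness of the gadgets}\label{app:gadgets}

\begin{proof}[of Lemma~\ref{lem:attach}]
For core states $s$ and integers $x$, define
\[
  \omega(s,x)=x+3\ \text{ for }x\geqslant-1,\qquad
  \omega(s,-2-n)=2^{-n-3}\bigl(9+V_n(s)\bigr)\ \text{ for }n\geqslant0 .
\]
We claim that $W(s,r)=L(r+3)+\kappa\,\omega(s,r-D)$. Since $|V_n|\leqslant1$,
the right-hand side grows at most linearly. By Lemma~\ref{lem:bellman}(a) it
suffices to check the equation at the core states, where we use
$W(c_i,r)=W(c_0,r+i)$.

The states $c_0$ and $c_2$ have equal probability. So under every action the
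terms involving $L$ add up to $\frac12L(r+4)+\frac12L(r+2)=L(r+3)$. As
$\kappa>0$, it remains to check that $\omega(s,x)$ equals
\begin{align*}
  &\frac12\max_t\sum_{s'}P_{\cC}(s,t,s')\,\omega(s',x+1)\\
  &\qquad+\frac{1+V_0(s)}8\bigl((x+1)^++(x+3)^+\bigr)
  +\frac{2-2V_0(s)}8\,(x+2)^+ .
\end{align*}
For $x\geqslant-1$ this is $\frac12(x+4)+\frac12(x+2)=x+3$. For $x=-2$ it is
$1+\frac18(1+V_0(s))=\frac18(9+V_0(s))$. For $x=-3-n$ with $n\geqslant0$, the
second line vanishes and the first is $2^{-n-4}(9+V_{n+1}(s))$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:gadgets}]
(a) The exit moves to $\fail$ with probability $1-p$ and otherwise to a state
$s'$. This state moves to $\goal$ with probability $p/(p+E)$ and otherwise to
a state that returns to $s'$ with reward $1$. The expected reward from $s'$ is
$E/p$, so the exit has value $p(r+E/p)$.

(b) We have
$\sum_{j=1}^H(r-j)^+=\max_{0\leqslant i\leqslant H}\bigl(ir-i(i+1)/2\bigr)$.
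So the required value is the maximum of the concave parabola
\[
  Q_r(x)=\frac r2+H+\Bigl(\frac r2-\frac14\Bigr)x-\frac H4x^2
\]
over the grid $\{0,1/H,\dots,1\}$. We find it by bisection. Let
$g_{0,0},g_{0,1},g_{0,2}$ be exits with the values
\[
  \frac r2+H,\qquad\frac{3r}4+H-\frac18,\qquad r+\frac{3H-1}4 .
\]
For $0\leqslant i\leqslant m$ we add three states.
\begin{itemize}
\item $g_{i+1,0}$ offers the choice between $g_{i,0}$ and $g_{i,2}$.
\item $g_{i+1,1}$ moves to $g_{i+1,0}$ and $g_{i,1}$ with probability
  $\frac12$ each.
\item $g_{i+1,2}$ moves to $g_{i,0},g_{i,1},g_{i,2}$ with probabilities
  $\frac14,\frac12,\frac14$.
\end{itemize}
We put $\squad=g_{m+1,0}$.

Fix $r$, and let $x^*$ maximize $Q_r$ on $[0,1]$. We claim that for each
$i\leqslant m$ there are adjacent multiples $x,y\in[0,1]$ of $2^{-i}$, in
either order, that enclose $x^*$ and satisfy
\begin{equation}\label{eq:bezier}
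  Q_r\bigl((1-\lambda)x+\lambda y\bigr)
  =(1-\lambda)^2p_0+2\lambda(1-\lambda)p_1+\lambda^2p_2
\end{equation}
for all $\lambda$, where $p_k=W(g_{i,k},r)$. For $i=0$ this holds with $x=0$
and $y=1$.

For the step, note that exchanging $x$ and $y$ exchanges $p_0$ and $p_2$ in
\eqref{eq:bezier}, while the values in layer $i+1$ are symmetric in $p_0$ and
$p_2$. So we may assume $Q_r(x)=p_0\geqslant p_2=Q_r(y)$. Then the vertex of
the parabola is at least as close to $x$ as to $y$, and $x^*$ lies between $x$
and $(x+y)/2$. Substituting $\lambda/2$ for $\lambda$ turns \eqref{eq:bezier}
into the same identity for these two points, with the coefficients
\[
  p_0,\qquad\tfrac12(p_0+p_1),\qquad\tfrac14(p_0+2p_1+p_2).
\]
These are the values in layer $i+1$, which proves the claim.

For $i=m$ we obtain $W(\squad,r)=\max\{Q_r(x),Q_r(y)\}$ for two adjacent grid
points enclosing $x^*$. By concavity this is the maximum over the grid. \qed
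\end{proof}

\section{EXPTIME-hardness for a fixed number of states}\label{app:fixed}

We prove Theorem~\ref{thm:exp}(b) by modifying the reduction for part (a). We
omit the conversion to fair coins, and we implement the exits and $\squad$
differently. Put
\[
  R=16mHB,\qquad D'=mR+H,\qquad E_0=2D' .
\]

\para{Exits.}
Let $e$ be a state that moves to $\goal$ with reward $E_0$. Suppose
$\frac12\leqslant p\leqslant1$ and $0\leqslant E\leqslant E_0/2$. Then moving
to $e$, $\goal$ and $\fail$ with probabilities $E/E_0$, $p-E/E_0$ and $1-p$ has
value $pr+E$. All exits are now of this form, so they need no states of their
own.

\para{The new state $\squad$.}
We generate $m$ random bits in a cycle and let the bias count the rounds. For
$0\leqslant i\leqslant m$ let
\[
  L_i(r)=\frac r2+\frac{2ir+(m^2-i^2)R}{4m}.
\]
There are five states.
\begin{itemize}
\item $\squad$ moves to $c'$, $h_0$, $h_1$ with probabilities
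  $\frac12,\frac14,\frac14$.
\item $c'$ offers the choice between $\goal$ and an exit with value
  $(r+D')/2$. Thus $W(c',r)=\frac12(r+D')+\frac12(r-D')^+$.
\item $h_b$, for $b\in\{0,1\}$, has the actions $i=0,\dots,m$. Action $i$ has
  reward $b\,2^i$ if $i<m$ and reward $0$ if $i=m$. It takes an exit with
  value $L_i$ or moves to $h'$, with probability $\frac12$ each.
\item $h'$ moves to $\squad$ with reward $R$.
\end{itemize}

Let $r=iR+x$, where either $i<m$ and $0\leqslant x\leqslant R/4$, or $i=m$ and
$x\geqslant0$. We show that action $i$ is optimal in $h_b$ at bias $r$. For
every other action $j$,
\[
  L_i(r)-L_j(r)=\frac{(i-j)^2R+2(i-j)x}{4m}\geqslant\frac R{8m}>2H .
\]
The functions $L_j$ and $W(h',\cdot)$ are non-decreasing and $1$-Lipschitz. So
the value of any action $j$ exceeds $\frac12L_j(r)+\frac12W(h',r)$ by an
amount in $[0,H]$. Hence action $i$ is optimal.

Now start in $\squad$ with a bias $k\in[0,R/8]$. By induction on $i$, the bias
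at the $i$-th return to $\squad$ lies in $[iR,iR+R/4]$ and the optimal action
in that round is $\min\{i,m\}$. In $c'$ the exit is optimal if $i<m$, and
$\goal$ is optimal if $i>m$. The $m$-th return has probability
$4^{-m}=H^{-2}$. Given that it occurs, the bias is $mR+k+X$ with $X$ uniform
on $\{0,\dots,H-1\}$. Therefore
\begin{equation}\label{eq:newquad}
  W(\squad,k)=L'(k)+\frac1{4H^3}\sum_{j=1}^H(k-j)^+
  \qquad\text{for }0\leqslant k\leqslant R/8 .
\end{equation}
Here $L'(k)$ is the partial expectation with bias $k$ of the scheduler that
acts as just described and takes the exit in $c'$ when $i=m$. This scheduler
does not depend on $k$ and has $m+2$ memory modes. So $L'$ is affine with
slope in $[0,1]$, and its coefficients are computable in polynomial time by
solving linear equations.

\para{The reduction.}
Both sides of \eqref{eq:newquad} are non-decreasing and $2$-Lipschitz, and they
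agree at $k=0$. For $k>R/8$ they thus differ by at most $2k$. In place of
\eqref{eq:loop} we obtain
\[
  W(\sloop,0)=L'(2)+\frac{1-2^{-H}}{2H^3}+\eta,\qquad
  |\eta|\leqslant\sum_{k>R/8}2k\,2^{-k}\leqslant2^{-R/16}\leqslant2^{-HB}.
\]
Put $Z=16+18H^3$, and let $s_0$ move to $1^+$, $1^-$ and $\sloop$ with
probabilities $8/Z$, $8/Z$ and $18H^3/Z$. With
$K=\bigl(8H+49+18H^3L'(2)\bigr)/Z>0$, equation \eqref{eq:corevalue} gives
\[
  W(s_0,0)=K+\frac{2^{-H}\beta_H+18H^3\eta}Z .
\]
Since $B\geqslant544$, we have $18H^3\,2^HB^{2H}\leqslant(512B^2)^H<2^{HB}$.
By Proposition~\ref{prop:core}(b), it follows that
$|18H^3\eta|<2^{-H}|\beta_H|$. So $W(s_0,0)-K$ has the sign of $\beta_H$, and
the reduction ends as before.

The MDP consists of the ten core states and the fifteen states $c_0$, $c_1$,
$c_2$, $e$, $\goal$, $\fail$, $\sloop$, $\squad$, $c'$, $h_0$, $h_1$, $h'$,
$s_0$, $s_1$ and $\sinit$. \qed

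\section{Related threshold problems}\label{app:related}

We prove Theorem~\ref{thm:related}. For EXPTIME-hardness we use the core with
$\eps=1/B^2$ and a horizon $H=2^m$ satisfying \eqref{eq:sign}. For
undecidability we use the core with $\eps=4/B^2$ and
Proposition~\ref{prop:core}(a).

\para{Partial expectations.}
The problem is to compare $W(\sinit,0)$ with a rational. For non-negative
rewards, this value is computable in exponential time \cite{PB19}, and hardness
follows from \eqref{eq:szero} with initial state $s_0$ and threshold $K$. For
integer rewards, take the MDP in the proof of Theorem~\ref{thm:undec} and give
$\sinit$ reward $-1$. Its maximal partial expectation is
$\frac1{28}\sum_n4^{-n}\beta_n$. This proves (a).

\para{Finite horizons.}
The input is an MDP with rational rewards, a horizon in binary and a
threshold. The quantity to be compared is the maximal expected reward
collected within the horizon. Value iteration computes it in exponential time
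\cite{BKNPS19}. For hardness, give the core the non-negative rewards
\[
  \rew(s,t)=2-V_0(s)+\sum_{s'}P_{\cC}(s,t,s')\,V_0(s').
\]
Add an initial state with reward $2$ that moves to $1^+$ and $1^-$ with
probability $\frac12$ each. Under every scheduler, the expected reward of
$H+1$ steps telescopes to $2(H+1)$ plus the expectation of $V_0$ in the last
state. The maximum is $2(H+1)+\beta_H$, which proves (b).

\para{The core with costs.}
For (c) and (d) we define an MDP $\cC^\sigma$ for each $\sigma\in\{+1,-1\}$.
It extends the core by a trap $\goal$ and a state $d$, which moves to $\goal$
with cost $1$. In a core state $s$, action $t$ has cost $1$. It leads to each
core state $s'$ with probability $\frac12P_{\cC}(s,t,s')$, to $d$ with
probability $\frac14(1+\sigma V_0(s))$, and to $\goal$ otherwise. Let $\cost$
be the total cost of a path. For all core states $s$ and $n\geqslant0$,
\begin{equation}\label{eq:tail}
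\begin{aligned}
  \Prb^{\max}_s(\cost\geqslant n+2)&=2^{-n-2}\bigl(3+V_n(s)\bigr)
    &&\text{in }\cC^{+1},\\
  \Prb^{\min}_s(\cost\geqslant n+2)&=2^{-n-2}\bigl(3-V_n(s)\bigr)
    &&\text{in }\cC^{-1}.
\end{aligned}
\end{equation}
Indeed, for $n=0$ the event says that the first step does not lead to $\goal$.
For $n>0$ it requires the first step to stay in the core, and the claim
follows by induction.

\para{Cost-bounded reachability.}
The problem is to compare the maximal probability of reaching $\goal$ within a
given cost bound with a rational. It belongs to EXPTIME \cite{HK15}. For
hardness we use the bound $H+1$ and combine two components.

The first is $\cC^{-1}$, started in $1^+$ or $1^-$ with equal probability. By
\eqref{eq:tail}, it meets the bound with maximal probability
$1-2^{-H-2}(3-\beta_H)$.

The second is a Markov chain with total cost $X+G$, where $X$ is uniform on
$\{1,\dots,H\}$ and $G$ is independent of $X$ with $\Prb(G>j)=2^{-j}$ for
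$j\geqslant0$. It consists of one step of cost $1$, then $m$ coin tosses that
add cost $0$ or $2^i$ for $0\leqslant i<m$, and one loop of cost $1$. It meets
the bound with probability $1-(1-2^{-H})/H$.

We enter the two components with probabilities $4/(3H+4)$ and $3H/(3H+4)$. The
maximal probability of meeting the bound is then
\[
  \frac{3H+1+2^{-H}\beta_H}{3H+4}.
\]
The threshold $(3H+1)/(3H+4)$ proves (c). Every scheduler reaches $\goal$
almost surely, as required in \cite{HK15}.

\para{One-counter MDPs and energy objectives.}
As in \cite{PB24}, a one-counter MDP is an MDP with weights in $\{-1,0,1\}$. It
\emph{terminates} when the accumulated weight becomes negative. The
\emph{energy objective} is the complementary event.

In $\cC^\sigma$, replace each cost $1$ by weight $-1$. Add an initial state
with weight $+1$ that loops with probability $\frac12$ and moves to $1^+$ and
$1^-$ with probability $\frac14$ each. This MDP has $13$ states. With
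probability $2^{-n-1}$ the core is entered with weight $n+1$, and then the
path terminates iff $\cost\geqslant n+2$. By \eqref{eq:tail}, the maximal
termination probability for $\sigma=+1$ and the minimal one for $\sigma=-1$
are given by
\[
  \sum_{n\geqslant0}2^{-2n-3}(3+\sigma\beta_n)
  =\frac12+\frac\sigma8\sum_{n\geqslant0}4^{-n}\beta_n .
\]
By Proposition~\ref{prop:core}(a) and Lemma~\ref{lem:sweep}, each comparison
of this value with $\frac12$ is undecidable. Passing to the complementary event
gives the statement for energy objectives. This proves (d). \qed

\end{document}
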